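\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rat}{RatCurves}

\title[Hermitian symmetric spaces via free $\C^*$-orbits]
{Characterizing Hermitian symmetric spaces via free $\C^*$-orbits}
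\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Occhetta and Sol\'a Conde: a smooth
projective variety of Picard number one with an unsplit family of free rational
curves, and with an equalized $\C^*$-action having an isolated extremal fixed
point, is an irreducible Hermitian symmetric space. We construct the vector
fields that make the variety homogeneous, and use no classification, rigidity or
recognition theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every rational curve on a rational homogeneous variety is free, since the
tangent bundle is generated by global vector fields. The conjecture of Campana
and Peternell \cite{CP}, according to which Fano manifolds with nef tangent
bundle are homogeneous, asks to recover the vector fields from a positivity
property of this kind. In Picard number one it is natural to impose positivity
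along a single family of curves:
\begin{itemize}
\item[(B)] $X$ has a {\em beautiful} family of rational curves, that is, an
unsplit covering family all of whose members are free.
\end{itemize}

A $\C^*$-action is {\em equalized} if every point that is not fixed has trivial
stabilizer. The purpose of this paper is to give an elementary proof of the
following result of Occhetta and Sol\'a Conde \cite[Theorem~1.1]{OS}.

\begin{theorem}\label{thm:main}
If a smooth complex projective variety $X$ of Picard number one satisfies
{\rm (B)} and carries an equalized $\C^*$-action with an isolated extremal fixed
point, then $X$ is an irreducible Hermitian symmetric space.
\end{theorem}

We need (B) and the hypothesis on the Picard number only to find enough orbits
whose closures are free. Thus the same argument gives a statement valid for every
Picard number.

\begin{theorem}\label{thm:free}
Let $X$ be a smooth complex projective variety carrying an equalized
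$\C^*$-action with an isolated extremal fixed point. If the closure of every
$1$-dimensional orbit is a free rational curve, then $X$ is a product of
irreducible Hermitian symmetric spaces.
\end{theorem}

The proof in \cite{OS} determines the variety of curves of the family through
each point of $X$, and then applies the recognition theorem of \cite{OSW}. Along
the way it uses the classification of special birational transformations of type
$(2,1)$ \cite{FH1}, a classification of actions of bandwidth three \cite{ORSW}, a
characterization of products of projective spaces \cite{O}, and Hwang--Mok
deformation rigidity (cf.\ \cite{HM}). In a recent preprint Jiang and Li
\cite[Theorem~35.2]{JL} obtain homogeneity in Picard number one from (B) alone,
as part of their proof of the Campana--Peternell conjecture. Their argument takes
more than a hundred pages, and also relies on \cite{OSW} and on deformation
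rigidity. We use none of these results. Our tools are the Bia{\l}ynicki-Birula
decomposition and the basic theory of families of free rational curves.

Some of the ideas below have precedents. Scalar actions on a tangent space were
related to actions of vector groups by Fu and Hwang \cite{FH2}. For certain
actions with {\em two} isolated extremal fixed points, Liu \cite{Liu} and Ding
and Luo \cite{DL} work with two vector groups, one for each of these points. Ding
and Luo use the multiplicative Legendre transform of \cite{EKP}, and deduce
homogeneity directly from the two group actions. Formula (\ref{eq:legendre})
below is a form of that Legendre duality, and our last step follows the same
pattern as theirs. The subspaces and the pairing of Section \ref{ssec:sink} are
modelled on the Peirce spaces and the trace form of Jordan theory (see
\cite{Loos,FS}), which we do not need. The comparison of weights in Proposition
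\ref{prop:extension} is an elementary case of a technique familiar from
Teleman's quantization theorem \cite{Te}. Finally, the existence of orbit closures
in a beautiful family, and the idea of deriving it from chain connectedness, come
from \cite[Section~5]{OS}; we include a proof of what we need.

The paper is organized as follows. After recalling some background in Section
\ref{sec:prelim}, we prove in Section \ref{sec:equalized} two general facts on
equalized actions: sections of the normal bundle of an extremal fixed point
component extend to vector fields on $X$ (Proposition \ref{prop:extension}), and
in Picard number one (B) provides complete families of free orbits (Proposition
\ref{prop:BF}).

In Section \ref{sec:isolated} we assume that the source is a point, so that its
cell is a vector space $V$, whose translations extend to $X$. We show by
induction that the equation of $X\setminus V$ on the negative cell of a fixed
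point depends on all the variables (Proposition \ref{prop:induction}). This
implies that the normal bundle of the sink is a quotient of the trivial bundle
with fiber $V^\vee$ (Proposition \ref{prop:duality}). Its sections, together with
the translations, make $X$ homogeneous.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $X$ is a smooth irreducible complex projective variety with
a $\C^*$-action. Our notation follows \cite{OS}.

\subsection{$\C^*$-actions and their cells}\label{ssec:BB}

For $x\in X$, the map $t\mapsto tx$ extends to an equivariant morphism
$f_x:\PP^1\to X$. The fixed points $x_+:=f_x(0)$ and $x_-:=f_x(\infty)$ are the
{\em source} and the {\em sink} of $x$. For a set $S$ of fixed points we put
\[X^\pm(S):=\{x\in X\mid x_\pm\in S\}.\]
We will use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form.
Every connected component $Y$ of the fixed locus is smooth, and
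\[T_X|_Y=N^+(Y)\oplus T_Y\oplus N^-(Y),\]
where the summands have positive, zero and negative weights. The {\em cells}
$X^\pm(Y)$ are smooth and locally closed, and $x\mapsto x_\pm$ is a morphism
$X^\pm(Y)\to Y$ which, locally over $Y$, is equivariantly isomorphic to
$N^\pm(Y)\to Y$. We denote by $N^\pm_y$ the fiber of $N^\pm(Y)$ at $y$.

Exactly one component $Y_+$ has $N^-(Y_+)=0$, and exactly one component $Y_-$ has
$N^+(Y_-)=0$; the cells $X^\pm(Y_\pm)$ are open. These two {\em extremal}
components are the {\em source} and the {\em sink} of the action. They are
exchanged when we compose the action with $t\mapsto t^{-1}$.

If the action is equalized, then $f_x$ is birational onto its image whenever $x$
is not fixed, and $t\in\C^*$ acts on $N^\pm(Y)$ as the scalar $t^{\pm1}$. A
polynomial map commuting with scalars is linear, so in this case the cells are
vector bundles, and we identify
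\[X^\pm(Y)=N^\pm(Y),\qquad X^\pm(y)=N^\pm_y.\]

We fix an equivariant embedding $X\subset\PP^m$ (see \cite{Su}), with $X$ not
contained in a hyperplane, and coordinates in which the action is
\[t[z_0:\dots:z_m]=[t^{k_0}z_0:\dots:t^{k_m}z_m],
\qquad 0=k_0\le k_1\le\dots\le k_m.\]
The coordinates not vanishing at a fixed point $y$ have a common exponent $k_i$,
denoted by $\mu(y)$. For any $x\in X$, the numbers $\mu(x_+)$ and $\mu(x_-)$ are
the smallest and the largest $k_i$ such that $z_i(x)\ne0$. Hence
\begin{equation}\label{eq:mu}
\mu(x_+)<\mu(x_-)\quad\text{if $x$ is not fixed.}
\end{equation}

\subsection{Weights of sections}

A rational section $\sigma$ of a linearized vector bundle has {\em weight} $k$ if
$t\cdot\sigma(x)=t^k\sigma(tx)$, where the dot denotes the linearization. We let
$\C^*$ act on $\PP^1=\C\cup\{\infty\}$ by multiplication.

\begin{lemma}\label{lem:weight}
Let $\cF$ be a linearized vector bundle on $\PP^1\setminus\{\infty\}$ (resp.\ on
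$\PP^1\setminus\{0\}$), and let $\sigma\neq0$ be a rational section of weight
$k$, of order $j$ at $0$ (resp.\ at $\infty$). Then its leading coefficient
\[\lim_{a\to0}a^{-j}\sigma(a)\in\cF_0\qquad
\big(\text{resp. }\lim_{a\to\infty}a^{j}\sigma(a)\in\cF_\infty\big)\]
is a nonzero vector of weight $k+j$ (resp.\ $k-j$).
\end{lemma}

\begin{proof}
The section $a^{\mp j}\sigma(a)$ has weight $k\pm j$, and it is regular and
nonzero at the fixed point under consideration.
\end{proof}

\begin{corollary}\label{cor:tangent}
Let $x\in X^+(Y)$, and let $\sigma$ be a rational section of $f_x^*T_X$ of weight
$k$. If $k\ge0$ and $\sigma$ is regular at $0$, then $\sigma(1)\in T_xX$ is
tangent to $X^+(Y)$. If $k<0$ and $\sigma$ is regular at $\infty$, then
$\sigma(1)$ is tangent to $X^-(x_-)$.
\end{corollary}

\begin{proof}
The normal bundle of $X^+(Y)$ has negative weights at $x_+$, and the normal
bundle of $X^-(x_-)$ has nonnegative weights at $x_-$. In each case Lemma
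\ref{lem:weight} forces the image of $\sigma$ in the pullback of the normal bundle
to be zero.
\end{proof}

\subsection{Families of rational curves}\label{ssec:curves}

A morphism $f:\PP^1\to X$ is {\em free} if $f^*T_X$ is globally generated, or
equivalently nef, and a rational curve is free if its normalization is. A
beautiful family is a proper irreducible component $\cM$ of $\rat^n(X)$ whose
members are free and cover $X$. Let $p:\cU\to\cM$ be its universal
$\PP^1$-fibration and $q:\cU\to X$ the evaluation, which maps the fiber of $p$
through $u\in\cU$ birationally onto a curve $C_u$. The action on $X$ induces
actions on $\cU$ and $\cM$ for which $p$ and $q$ are equivariant. We need three
standard facts.
\begin{itemize}
\item[(R1)] The varieties $\cM$ and $\cU$ are smooth and projective, and the
morphisms $p$ and $q$ are smooth \cite[II.2, II.3]{Ko}.
\item[(R2)] The parametrizations of the members of $\cM$ form a connected
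component of the scheme of morphisms $\PP^1\to X$ that are birational onto their
image. Indeed they form an irreducible component, and the scheme is smooth at free
morphisms \cite[II.1, II.2]{Ko}.
\item[(R3)] If $X$ has Picard number one, any two of its points are joined by a
connected chain of members of $\cM$ (\cite[IV.4]{Ko},
\cite[Proposition~1.1]{AW}).
\end{itemize}

\section{Equalized actions: vector fields and free orbits}\label{sec:equalized}

The results of this section need no hypothesis on the extremal components.

\begin{setup}\label{set:equalized}
$X$ is a smooth projective variety with a nontrivial equalized $\C^*$-action.
\end{setup}

\subsection{Vector fields}

A section of a vector bundle defines a vertical vector field on its total space,
constant along each fiber. In this way a section of $N^\pm(Y_\pm)$ gives a vector
field of weight $\pm1$ on the open set $X^\pm(Y_\pm)$.

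\begin{proposition}\label{prop:extension}
In the situation of Setup \ref{set:equalized}, the vector field defined by any
global section of $N^+(Y_+)$ or of $N^-(Y_-)$ extends to $X$.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider a field $\theta$ given by a section of
$N^+(Y_+)$. Suppose that its divisor of poles $P$ is not zero. This divisor is
invariant and does not meet $Y_+$. We linearize $\cO_X(P)$ so that its canonical
section $s$ has weight $0$. Then $s\theta$ is a regular section of $T_X(P)$ of
weight $1$, which does not vanish identically on any component of $P$.

Choose a fixed point $y\in P$ with $\mu(y)$ minimal, and let $Y\ne Y_+$ be its
fixed point component. By (\ref{eq:mu}) we have $P\cap X^-(y)=\{y\}$. Since $P$ is
a Cartier divisor and $N^-_y\ne0$, it follows that $\dim N^-_y=1$. Thus $X^+(Y)$
has codimension one.

For $x\in X^-(y)\setminus\{y\}$ the section $f_x^*s$ is nonzero and vanishes at
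$\infty$. By Lemma \ref{lem:weight} the weight of $\cO_X(P)$ at $y$, hence along
$Y$, is negative. As the action is equalized, the weights of $T_X(P)$ along $Y$
are then smaller than $1$. By the same lemma, applied at $0$, both $s$ and
$s\theta$ vanish at every point of $X^+(Y)$. So the closure of $X^+(Y)$ is a
component of $P$ on which $s\theta$ vanishes, a contradiction.
\end{proof}

\subsection{Free orbits}

Let $y$ be a fixed point. We call {\em strata at $y$} the connected components of
the sets $X^-(y)\cap X^+(Y')$, where $Y'$ ranges over the fixed point components
not containing $y$. They are invariant, and by (\ref{eq:mu}) they form a partition
of $X^-(y)\setminus\{y\}$.

\begin{definition}\label{def:enough}
The action has {\em enough free orbits} if for every fixed point $y\notin Y_+$
there is a nonempty closed subset $S_y$ of $X^-(y)\setminus\{y\}$ which is a union
of strata at $y$, and such that $f_w$ is free for every $w\in S_y$.
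\end{definition}

\begin{proposition}\label{prop:BF}
In the situation of Setup \ref{set:equalized}, assume that $X$ has Picard number
one and a beautiful family $\cM$. Then the action has enough free orbits.
\end{proposition}

\begin{proof}
Let $y$ be a point of a fixed point component $Y\ne Y_+$, and set
\[S_y:=\{w\in X^-(y)\setminus\{y\}\mid f_w\text{ parametrizes a member of }\cM\}.\]
As $w$ varies in a stratum, the maps $f_w$ form a connected algebraic family, so
$S_y$ is a union of strata by (R2). Let $T_p\subset T_\cU$ be the relative tangent
bundle of $p$, and let $K\subset q^{-1}(y)$ be the closed set of fixed points at
which $T_p$ has negative weight. The curves $C_u$, $u\in K$, are exactly the
members of $\cM$ that are closures of orbits with sink $y$. Hence $S_y$ is the
intersection of $X^-(y)\setminus\{y\}$ with the closed set $q(p^{-1}(p(K)))$, and
we only have to show that $K\ne\emptyset$.

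Let $B\subsetneq X$ be the closure of $X^+(Y)$. By (R1) the set
$\{u\in\cU\mid C_u\not\subset B\}$ is open, and so is its image in $X$. This image
meets $B$ by (R3), hence it meets $X^+(Y)$. We may therefore choose $u\in\cU$ with
\[q(u)\in X^+(Y),\qquad C_u\not\subset B.\]
Let $Z$ be the fixed point component of $\cU$ containing $u_+$, and let $k$ be the
weight of $T_p$ along $Z$. Note that $q(Z)\subset Y$ and
$q(\cU^+(Z))\subset X^+(Y)$.

Suppose that $k\ge0$, and let $\eta$ be a nonzero vector of $T_p$ at a point
$u'\in\cU^+(Z)$. The section $a\mapsto a\cdot\eta$ of $f_{u'}^*T_p$ has weight
$0$, so by Lemma \ref{lem:weight} its order at $0$ is $k\ge 0$. By Corollary
\ref{cor:tangent}, applied to $\cU$, the vector $\eta$ is tangent to $\cU^+(Z)$.
Thus $T_p$ is tangent to the submanifold $\cU^+(Z)$ at all its points, and so
$\cU^+(Z)$ contains an analytic neighbourhood of $u$ in its fiber of $p$. This
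gives $C_u\subset B$, a contradiction.

Therefore $k<0$. At the points of $Z$ the differential of $q$ is surjective and
equivariant, hence it is surjective on the parts of weight zero. So $q:Z\to Y$ is
smooth and, being proper, surjective. Any point of $Z$ over $y$ belongs to $K$.
\end{proof}

\section{Actions with an isolated source}\label{sec:isolated}

Theorems \ref{thm:main} and \ref{thm:free} will both follow from the study of the
following situation.

\begin{setup}\label{set:isolated}
$X$ is a smooth projective variety with a nontrivial equalized $\C^*$-action,
which has enough free orbits and whose source is a point $o$. We denote by $V$ the
vector space $X^+(o)=T_oX$, on which $\C^*$ acts by scalar multiplication.
\end{setup}

\subsection{The boundary divisor}\label{ssec:boundary}

The source of a general point of $X$ is obtained by setting to zero its
coordinates $z_i$ with $k_i>0$. Since the result is always $o$, and $X$ is not
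contained in a hyperplane, $z_0$ is the only coordinate with exponent zero. Hence
$o=[1:0:\dots:0]$, and $V$ is the complement of the divisor $D$ cut out on $X$ by
$z_0$.

By Proposition \ref{prop:extension}, the constant vector field on $V$ with value
$v\in V$ extends to a vector field $\partial_v$ on $X$, of weight $1$. In
particular $\partial_v(y)\in N^+_y$ for every fixed point $y$. The flow of
$\partial_v$ acts on $V$ by translations, so it preserves every component of $D$.
Consequently
\begin{equation}\label{eq:log}
\partial_vF/F\ \text{ is regular, for every local equation $F$ of $D$.}
\end{equation}

Given a fixed point $y$, choose $i$ with $z_i(y)\ne0$. The invariant affine open
set $A_i:=\{z_i\ne0\}\subset X$ contains $X^\pm(y)$, and on it $D$ has the equation
\begin{equation}\label{eq:F}
F:=z_0/z_i,\qquad F(tx)=t^{-\mu(y)}F(x).
\end{equation}
The restriction of $F$ to $X^-(y)=N^-_y$ is a homogeneous polynomial $F_y$ of
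degree $\mu(y)$, which a priori may be zero. Another choice of $i$ multiplies it
by a nonzero constant. We write $\nabla_n$ for the derivative on the vector space
$N^-_y$ in the direction $n\in N^-_y$.

The next lemma compares the two ends of a free orbit.

\begin{lemma}\label{lem:transport}
Let $w\in X$ be a point which is not fixed, with source $y'$ and sink $y$, and
assume that $f_w$ is free.
\begin{enumerate}
\item If the vectors $\partial_v(y')$, $v\in V$, span $N^+_{y'}$, then the vectors
$\partial_v(y)$ span $N^+_y$.
\item The stratum $\Sigma$ at $y$ containing $w$ is smooth at $w$. There are a
surjective linear map $\pi:N^-_y\to N^-_{y'}$ with kernel $T_w\Sigma$, and a
constant $c\ne0$, such that for $e\in N^-_y$
\[F_y(w+e)=c\,F_{y'}(\pi(e))+(\text{terms of degree $>\mu(y')$ in }e).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\HH^0(\PP^1,f_w^*T_X)=\bigoplus_kH_k$ be the decomposition by weights.

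(1) The evaluation $H_1\to N^+_{y'}$ at $0$ is injective by Lemma
\ref{lem:weight}, since $T_{y'}X$ has no weight larger than $1$. Hence the
hypothesis implies that every element of $H_1$ is the pullback of some
$\partial_v$. On the other hand the evaluation $H_1\to N^+_y$ at $\infty$ is
surjective, because $f_w$ is free.

(2) Let $Y'$ be the fixed point component of $y'$. As $f_w$ is free, $T_wX$ is
spanned by the values at $1$ of the elements of the spaces $H_k$. By Corollary
\ref{cor:tangent} these values are tangent to $X^+(Y')$ for $k\ge0$, and to
$X^-(y)$ for $k<0$. Thus $X^+(Y')$ and $X^-(y)$ are transverse at $w$, and
$\Sigma$ is smooth at $w$.

Since $F_y$ is homogeneous and $\Sigma$ is invariant, we may replace $w$ by any
point of its orbit, and so assume that it is as close to $y'$ as we wish. Let
$A_i$ and $F$ be as in (\ref{eq:F}) for the point $y'$. Choose eigenfunctions of
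the action on $A_i$ that form a system of analytic coordinates centered at $y'$,
and group them as $(\xi^+,\xi^0,\xi^-)$, where $\xi^\pm(tx)=t^{\pm1}\xi^\pm(x)$
and $\xi^0(tx)=\xi^0(x)$. Near $y'$ we have
\begin{gather*}
X^+(Y')=\{\xi^-=0\},\qquad X^+(y')=\{\xi^0=\xi^-=0\},\\
X^-(y')=\{\xi^+=\xi^0=0\},
\end{gather*}
and the $\xi^-$ are linear coordinates on $X^-(y')=N^-_{y'}$. By (\ref{eq:F}), in
every monomial of the Taylor series of $F$ at $y'$ the degree in $\xi^-$ exceeds
the degree in $\xi^+$ by exactly $\mu(y')$. Therefore
\[F\equiv F_{y'}(\xi^-)\quad\text{modulo the ideal }(\xi^0,\xi^-)^{\mu(y')+1}.\]
We restrict this congruence to a neighbourhood of $w$ in $X^-(y)$. There $F_y$ is
the product of $F$ and a unit, and $\xi^0(w)=\xi^-(w)=0$. We obtain the stated
formula, with $\pi$ the restriction of $d\xi^-$ to $T_wX^-(y)=N^-_y$. By
transversality $\pi$ is surjective, with kernel $T_w\Sigma$.
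\end{proof}

\begin{proposition}\label{prop:induction}
In the situation of Setup \ref{set:isolated}, for every fixed point $y$:
\begin{enumerate}
\item the vectors $\partial_v(y)$, $v\in V$, span $N^+_y$;
\item $F_y\ne0$, that is, $X^-(y)$ meets $V$;
\item $\nabla_nF_y\ne0$ for every nonzero $n\in N^-_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\mu(y)$. If $\mu(y)=0$, then $y=o$ and the statements are
clear. Otherwise take $S_y$ as in Definition \ref{def:enough}. For every
$w\in S_y$ the proposition holds at $w_+$, by (\ref{eq:mu}). Lemma
\ref{lem:transport} then gives (1) and (2) at $y$, and shows that
\begin{equation}\label{eq:mult}
\mult_wF_y=\mu(w_+)<\mu(y)\quad\text{for every }w\in S_y.
\end{equation}

Suppose that $\nabla_nF_y=0$ for some $n\ne0$. Let $w\in S_y$, and let $\pi$ and
$\Sigma\subset S_y$ be as in Lemma \ref{lem:transport}. The operator $\nabla_n$
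kills every homogeneous component of the polynomial $e\mapsto F_y(w+e)$, and in
particular it kills $F_{w_+}\circ\pi$. Since $\pi$ is surjective, we get
$\nabla_{\pi(n)}F_{w_+}=0$. By induction $\pi(n)=0$, that is, $n\in T_w\Sigma$.

As this holds for every $w\in S_y$, the derivation $\nabla_n$ preserves the ideal
of polynomials vanishing on $S_y$. By Taylor's formula the zero set of this
ideal, which is the closed cone $S_y\cup\{0\}\subset N^-_y$, is stable under
translation by $n$. Hence $n\in S_y$. But $F_y(n+e)=F_y(e)$, so
$\mult_nF_y=\mu(y)$, which contradicts (\ref{eq:mult}).
\end{proof}

\subsection{The normal bundle of the sink}\label{ssec:sink}

Set $N:=N^-(Y_-)$, and let $\nu$ be its rank. For $y\in Y_-$ we define
\[\Omega_y:=V\cap X^-(y),\qquad
V_y:=\{v\in V\mid \partial_v\text{ vanishes to order at least two at }y\}.\]
By Proposition \ref{prop:induction}~(2), $\Omega_y$ is a dense open subset of the
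vector space $N_y$. We show that it is also open in a second vector space.

\begin{lemma}\label{lem:linear}
For every $y\in Y_-$, the linear subspace $V_y\subset V$ has dimension $\nu$ and
contains $\Omega_y$ as a dense open subset.
\end{lemma}

\begin{proof}
Let $x\in\Omega_y$. The weights of $T_yX=T_yY_-\oplus N_y$ are $0$ and $-1$. By
Lemma \ref{lem:weight}, for $v\ne0$ the section $f_x^*\partial_v$ vanishes at
$\infty$ to order $j=1$ or $j=2$, and its leading coefficient
\[\ell(v):=\lim_{a\to\infty}a^j\,\partial_v(ax)\]
lies in $T_yY_-$ or in $N_y$, respectively. Let $W\subset V$ be the subspace where
the order is at least two; it contains $V_y$. The leading coefficients define
injective linear maps $V/W\to T_yY_-$ and $W\to N_y$. Since $\dim V=\dim T_yX$,
both are isomorphisms. So $\dim W=\nu$, and the vectors $\ell(v)$ span $T_yX$.

Let $\phi_c$, $c\in\C$, be the flow of $\partial_x$. It sends $ax$ to $(a+c)x$,
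hence it fixes $y$. It also preserves every $\partial_v$, so that
\[d\phi_c(\ell(v))=\lim_{a\to\infty}a^j\,\partial_v((a+c)x)=\ell(v).\]
Thus $\phi_c$ acts trivially on $T_yX$ for every $c$, which means that $x\in V_y$.
We have shown that $\Omega_y\subset V_y$ and $\dim V_y\le\nu$. As $\Omega_y$ is
locally closed of dimension $\nu$, the lemma follows.
\end{proof}

The spaces $V_y$ are the kernels of the morphism of vector bundles on $Y_-$ that
sends $(y,v)$ to the $1$-jet of $\partial_v$ at $y$. Having constant dimension,
they form a subbundle $\cV\subset V\otimes\cO_{Y_-}$.

\begin{proposition}\label{prop:duality}
In the situation of Setup \ref{set:isolated} we have $N\simeq\cV^\vee$. In
particular $N$ is globally generated.
\end{proposition}

\begin{proof}
Let $y\in Y_-$, and let $A_i$ and $F$ be as in (\ref{eq:F}). For $v\in V_y$ and
$e\in N_y\subset A_i$ we may set, by (\ref{eq:log}),
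\[\tau(v,e):=(\partial_vF/F)(e).\]
Since $F$ is a homogeneous rational function on $V$, the function
$g=\partial_vF/F$ satisfies $g(tx)=t^{-1}g(x)$. As $t$ acts on $N_y$ by the scalar
$t^{-1}$, the restriction of $g$ to $N_y$ is linear. Hence $\tau$ is bilinear. By
Lemma \ref{lem:linear} the field $\partial_v$ is tangent to $\Omega_y$, so that on
$\Omega_y$
\begin{equation}\label{eq:tau}
\tau(v,\cdot)=\partial_vF_y/F_y.
\end{equation}
In particular $\tau$ does not depend on the choice of $i$. By its definition it
varies regularly with $y\in Y_-\cap A_i$, so we get a pairing
$\tau:\cV\otimes N\to\cO_{Y_-}$ between two bundles of rank $\nu$. We show that it
is perfect at every $y$.

Denote by $x:\Omega_y\to V_y$ and $e:\Omega_y\to N_y$ the two open embeddings,
regarded as vector-valued functions on $\Omega_y$. Then (\ref{eq:tau}) reads
$dF_y/F_y=\tau(dx,e)$. As a function of $x$, $F_y$ is homogeneous of degree
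$-\mu(y)$, so Euler's formula gives $\tau(x,e)=-\mu(y)$. Differentiating this
identity we obtain
\begin{equation}\label{eq:legendre}
dF_y/F_y=\tau(dx,e)=-\tau(x,de).
\end{equation}
In other words $\nabla_nF_y=-\tau(x,n)F_y$ on $\Omega_y$, for every $n\in N_y$. If
$\tau(\cdot,n)=0$, then $\nabla_nF_y=0$, and $n=0$ by Proposition
\ref{prop:induction}~(3). Hence $N\simeq\cV^\vee$, which is a quotient of
$V^\vee\otimes\cO_{Y_-}$.
\end{proof}

\begin{example}
Let $\C^*$ act on vector spaces $E_0$, $E_1$ with weights $0$, $1$, where
$k=\dim E_0\le\dim E_1$, and let $X$ be the Grassmannian of $k$-dimensional
subspaces of $E_0\oplus E_1$, in its Pl\"ucker embedding. Then $V=\Hom(E_0,E_1)$,
and a point $y$ of the sink is a $k$-dimensional subspace $E\subset E_1$. Here
$V_y=\Hom(E_0,E)$ and $N_y=\Hom(E,E_0)$ are glued along $\Omega_y$ by $e=x^{-1}$,
and we have $F_y(e)=\det e$ and $\tau(v,e)=-\tr(ev)$.
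\end{example}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:free}}

We may assume that $\dim X>0$, so that the action is not trivial and, composing
it with $t\mapsto t^{-1}$ if necessary, that the isolated extremal fixed point is
the source $o$. The action has enough free orbits: in Theorem \ref{thm:main} by
Proposition \ref{prop:BF}, and in Theorem \ref{thm:free} because we can take
$S_y=X^-(y)\setminus\{y\}$. So we are in the situation of Setup
\ref{set:isolated}.

Since $X$ is rational, $G:=\Aut^0(X)$ is a linear algebraic group, with Lie
algebra $\HH^0(X,T_X)$. Let $O\subset X$ be a closed $G$-orbit. It is a smooth
projective $\C^*$-invariant variety, and every global vector field of $X$ is
tangent to it. Let $y$ be a point of the sink of $O$, so that $T_yO$ has no
positive weights. By Proposition \ref{prop:induction}~(1) we have
$N^+_y\subset T_yO$. Hence $N^+_y=0$, that is, $y\in Y_-$.

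By Propositions \ref{prop:duality} and \ref{prop:extension}, every vector of
$N^-_y$ is the value at $y$ of a global vector field. So $N^-_y\subset T_yO$, and
the theorem of Bia{\l}ynicki-Birula, applied to $O$, shows that $O\cap X^-(y)$ has
the same dimension as $X^-(y)$. Thus $O$ contains $X^-(y)$, and by Proposition
\ref{prop:induction}~(2) it meets $V$. At a point of $V$ the fields $\partial_v$
span the tangent space of $X$. We conclude that $O=X$, so $X$ is homogeneous.

Let $G_c\subset G$ be a maximal compact subgroup containing the unit circle of
$\C^*$. The stabilizer of $o$ in $G$ is parabolic, so $G_c$ is transitive on $X$.
Choose a $G_c$-invariant Hermitian metric. The element $-1\in\C^*$ acts as a
holomorphic isometric involution having $o$ as an isolated fixed point, and its
conjugates under $G_c$ provide such an involution at every point. This is the
definition of a Hermitian symmetric space. Being compact and simply connected, $X$
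is a product of irreducible Hermitian symmetric spaces of compact type
\cite[Chapter~VIII]{He}, which proves Theorem \ref{thm:free}. If the Picard number
is one there is only one factor, and Theorem \ref{thm:main} follows.\qed

\end{document}
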